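\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\zero}{\mathbf{z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\indicator}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Scaling limit of a limit order book model\\
via a quadratic Lyapunov function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a Markovian model of a one-sided limit order book, two kinds of events occur
at the same rate: the highest order is executed, or an order is placed at a
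random displacement from the highest one. For displacements with positive mean
and values in $\{-j^*,\ldots,0,1\}$, Lakner, Reed and Simatos proved that the
rescaled book converges to a measure of constant density on an interval, whose
right endpoint is a reflected Brownian motion.

We give a short and elementary proof of their theorem. It applies to every
real-valued displacement with positive mean and finite variance, which confirms
an extension that they anticipated.

The proof compares the $k$th lowest order with $k$ times the mean displacement.
Since sorting can only reduce the sum of the squared differences, the drift of
this sum is bounded above by a constant. A maximal inequality and Donsker's
theorem then give the limit.
\end{abstract}

\section{Introduction}

\subsection{Context}

A limit order book records the offers to trade that are waiting to be executed.
Lakner, Reed and Stoikov~\cite{LRSt} proposed a model for the buy side of such
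a book, in which new offers are positioned relative to the best one, called the
price. The number of orders in this model is easy to follow, but the price is
not. After an execution the price falls to the next order in the book, and the
position of that order may have been decided long before.

Lakner, Reed and Simatos~\cite{LRS} found the high-frequency limit of the whole
book, for a variant of this model, when new orders improve on the price on
average. The purpose of the present paper is to derive their theorem from a
single drift inequality.

\subsection{Model description and main result}

Orders are points of $[0,\infty)$, which may be read as log-prices. Market
orders arrive at rate $\lambda$, and each removes the highest order if there is
one. Limit orders also arrive at rate $\lambda$, and each is placed at the price
plus an independent copy of a random variable $J$, or at $0$ if this sum is
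negative.

Suppose that $m=\E(J)>0$ and that $J$ has finite variance. Speed up time by
$n^2$, and divide mass and space by $n$. Theorem~\ref{thm:main} states that the
price converges to a reflected Brownian motion, and that the book converges to
the measure with density $1/m$ between $0$ and the price.

\subsection{Insight into the state-space collapse}

To say that the book has density $1/m$ is to say that its $k$th lowest order
$x_k$ lies near $mk$. We measure the error by
\[ V=\sum_k (x_k-mk)^2 . \]
Let $\Delta$ be the error of the highest order. A market order decreases $V$ by
$\Delta^2$. If a new limit order were given the highest rank, wherever it lands,
it would increase $V$ by $(\Delta+J-m)^2$, whose mean is $\Delta^2+\Var(J)$. The
two terms $\Delta^2$ cancel. This computation ignores the boundary at $0$ and
the insertion of orders below the price, but both of these can only decrease
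$V$.

Over a time of order $n^2$, therefore, $V$ stays of order at most $n^2$. On the
other hand, neighboring orders have nearly the same error, so a single error of
order $n$ would make $V$ much larger than $n^2$. Hence, on the scale $n$, the
book is determined by its number of orders, which is a reflected simple random
walk.

\subsection{Relation with previous work}

The closest work is~\cite{LRS}, whose Theorem~2.1 is the case
$J\in\{-j^*,\ldots,0,1\}$ of Theorem~\ref{thm:main}. The proof given there
establishes tightness, shows that the price satisfies a regenerative property
under any accumulation point, and identifies it by Weill's characterization of
L\'evy trees~\cite{Weill}. Local times then show that the limiting price and
mass are proportional. The required estimates come from the coupling with a
branching random walk due to Simatos~\cite{Simatos}. We know of no other proof.

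Here the approximate proportionality of price and mass is proved first, for the
discrete model, and no trees, excursions or local times enter the proof of the
theorem. No result of~\cite{LRS} is used. We do share two simple observations
with that paper: the mass is a critical $M/M/1$ queue, and a bound on the upward
displacements prevents holes in the book (see the proofs of Lemmas~5.1 and~5.2
there). The extensions to more general displacements and to unequal rates were
suggested, without proof, in~\cite[Section~6]{LRS}.

Our tools are classical. Reducing a heavy-traffic limit to that of a
one-dimensional statistic is the state-space collapse method of
Reiman~\cite{Reiman}, Bramson~\cite{Bramson} and Williams~\cite{Williams}, which
Gromoll~\cite{Gromoll} applied to a measure-valued queue. Eryilmaz and
Srikant~\cite{ES} obtain collapse in steady state from the drift of the distance
to the limiting states; see also~\cite{MS}. That sorting reduces a quadratic
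matching cost is the rearrangement inequality~\cite[Theorem~368]{HLP}, and the
passage from $V$ to the largest error is a discrete interpolation inequality of
the type studied by Sz.-Nagy~\cite{Nagy}. Our contribution is the choice of $V$
and the drift bound in Lemma~\ref{lemma:drift}.

\subsection{Organization of the paper}

The theorem is stated in Section~\ref{sec:model}, where the drift bound is also
proved. Section~\ref{sec:notation} lists the textbook facts that we need, and
Section~\ref{sec:proof} completes the proof. The remaining parts are
complements: Section~\ref{sec:discussion} treats a rate of collapse and unequal
arrival rates, and Appendix~\ref{appendix} treats local times.

\section{Model and main result}\label{sec:model}

\subsection{Model and main result}

Write $\Mcal$ for the space of finite positive measures on $[0,\infty)$, with
the vague topology, and $\zero$ for the zero measure. The \emph{mass} of
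$\nu\in\Mcal$ is $M(\nu)=\nu([0,\infty))$. Its \emph{price} $\pi(\nu)$ is the
supremum of its support, with $\pi(\zero)=0$. A \emph{book} is a finite sum of
Dirac masses, which are called \emph{orders}. Spaces $\Dcal([0,\infty),\cdot)$
of c\`adl\`ag paths carry the Skorohod topology, and $\Rightarrow$ denotes
convergence in law.

Fix $\lambda>0$ and a real random variable $J$. Let $X$ be the Markov process on
books that starts from $\zero$ and has generator
\[
\omega(f)(\nu)=\lambda\,\E\big[f(\nu+\delta_{(\pi(\nu)+J)^+})-f(\nu)\big]
+\lambda\big[f(\nu-\delta_{\pi(\nu)})-f(\nu)\big]\indicator{\nu\neq\zero},
\]
where $a^+=\max(a,0)$. The rescaled process is
\[
X^n_t=\vartheta_n(X_{n^2t}),\qquad\text{where}\quad
\vartheta_n\Big(\sum_k\delta_{x_k}\Big)=\frac1n\sum_k\delta_{x_k/n}.
\]
Put $m=\E(J)$, $\sigma^2=\Var(J)$ and $\alpha=(2\lambda)^{1/2}$, and let $W$ be
a standard Brownian motion started from $0$ and reflected at $0$. For $w\geq0$,
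define $\Lambda(w)\in\Mcal$ by
\begin{equation}\label{eq:Lambda}
\int\phi\,\dd\Lambda(w)=\int_0^w\phi(mu)\,\dd u .
\end{equation}
When $m>0$, this measure has density $1/m$ on $[0,mw]$, mass $w$ and price $mw$.

\begin{theorem}\label{thm:main}
Suppose that $m>0$ and $\E(J^2)<\infty$. Then, in
$\Dcal([0,\infty),\Mcal\times\R^2)$,
\begin{equation}\label{eq:main}
\big(X^n,\;M\circ X^n,\;\pi\circ X^n\big)\Rightarrow
\big(\Lambda(\alpha W),\;\alpha W,\;\alpha mW\big)
\qquad\text{as }n\to\infty .
\end{equation}
The limit $X^\infty=\Lambda(\alpha W)$ is the only process, up to equality in
law, such that:
\begin{enumerate}
\item[a.] $\pi\circ X^\infty$ has the law of $\alpha mW$;
\item[b.] $X^\infty_t([0,y])=\min(y,\pi(X^\infty_t))/m$ for all $t,y\geq0$.
\end{enumerate}
\end{theorem}

\begin{rk}
Beyond the statement of their theorem, the authors of~\cite{LRS} show that the
local times at $0$ of the mass and of the price converge jointly
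with~\eqref{eq:main}. Lemma~\ref{lemma:local-times} recovers this as a
consequence of our argument.
\end{rk}

The hypotheses of Theorem~\ref{thm:main} are in force from now on.

\subsection{The Lyapunov function: detailed discussion}

List the orders of a book $\nu$, with multiplicity, as $x_1\leq\cdots\leq x_M$,
where $M=M(\nu)$. Set $x_0=0$, so that $\pi(\nu)=x_M$ even when $\nu=\zero$.
Define
\[
V(\nu)=\sum_{k=1}^{M}(x_k-mk)^2
\qquad\text{and}\qquad
D(\nu)=\max_{0\leq k\leq M}\lvert x_k-mk\rvert .
\]

\begin{lemma}\label{lemma:drift}
For every book $\nu$ we have $\omega(V)(\nu)\leq\lambda\sigma^2$.
\end{lemma}

\begin{proof}
Let $\Delta=x_M-mM$. Removing the highest order leaves all other ranks
unchanged, so a market order decreases $V$ by $\Delta^2$. This is also true for
the empty book, for which $\Delta=0$.

To add an order at $y\geq0$, append $y$ to the list with rank $M+1$, and then
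move it to its place by successive exchanges with its left neighbor. Exchanging
$y$, at rank $k+1$, with $x_k>y$ changes the sum of squares by
\[
(y-mk)^2+(x_k-m(k+1))^2-(x_k-mk)^2-(y-m(k+1))^2=-2m(x_k-y)\leq0 .
\]
Therefore
\[
V(\nu+\delta_y)-V(\nu)\leq\big(y-m(M+1)\big)^2 .
\]
Take $y=(x_M+J)^+$. Since $\lvert a^+-c\rvert\leq\lvert a-c\rvert$ for
$c\geq0$, the right-hand side is at most $(\Delta+J-m)^2$, whose expectation is
$\Delta^2+\sigma^2$. Thus
$\omega(V)(\nu)\leq\lambda(\Delta^2+\sigma^2)-\lambda\Delta^2=\lambda\sigma^2$.
\end{proof}

Theorem~\ref{thm:main} follows from this lemma in three steps:
\begin{enumerate}
\item the drift bound controls $V(X_t)$ uniformly over bounded time intervals;
\item since the book has no large gaps, $V$ controls $D$;
\item a book with small $D$ is close to the measure $\Lambda$ of the same mass.
\end{enumerate}

\section{Notation and preliminary remarks}\label{sec:notation}

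\subsection{The embedded chain and the mass}

Let $N_t$ count the arrivals of both kinds up to time $t$, including the market
orders that find the book empty. Let $Y_i$ be the book after $i$ arrivals. Then
$X_t=Y_{N_t}$, where $N$ is a Poisson process of rate $2\lambda$, independent of
the Markov chain $Y$.

Let $R_t$ be the number of limit orders minus the number of market orders that
have arrived by time $t$, and let $I_t=-\min_{s\leq t}R_s$. By induction on the
arrivals, $I_t$ counts the market orders that found the book empty, and
$M(X_t)=R_t+I_t$. The process $R$ is a symmetric simple random walk with jump
rate $2\lambda$, so Donsker's theorem gives $R_{n^2\cdot}/n\Rightarrow\alpha B$,
with $B$ a standard Brownian motion. By L\'evy's
theorem~\cite[Theorem~VI.2.3]{RY} we may take $W=B+L$, where
$L_t=-\min_{s\leq t}B_s$. The continuous mapping theorem then yields
\begin{equation}\label{eq:mass}
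\big(M\circ X^n,\;I_{n^2\cdot}/n\big)\Rightarrow(\alpha W,\alpha L).
\end{equation}

\subsection{Three standard facts}

\begin{enumerate}
\item[(F1)] If $(Z_i,0\leq i\leq q)$ is a nonnegative supermartingale and $a>0$,
then $\P(\max_iZ_i\geq a)\leq\E(Z_0)/a$. (Stop $Z$ when it first enters
$[a,\infty)$.)

\item[(F2)] Let $\xi^n$ and $\eta^n$ be c\`adl\`ag processes in a separable
metric space. If $\xi^n\Rightarrow\xi$ and
$\sup_{t\leq T}\operatorname{dist}(\xi^n_t,\eta^n_t)\to0$ in probability for
every $T$, then $\eta^n\Rightarrow\xi$
\cite[Chapter~3, Corollary~3.3 and Section~5]{EK}.

\item[(F3)] Let
$\rho(\nu,\nu')=\sup_\phi\lvert\int\phi\,\dd\nu-\int\phi\,\dd\nu'\rvert$, where
$\phi$ ranges over the $1$-Lipschitz functions with $\lvert\phi\rvert\leq1$.
Then $(\Mcal,\rho)$ is a separable metric space, and its topology is that of
weak convergence~\cite[Section~8.3]{Bogachev}. This topology is finer than the
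vague one.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{First step: a maximal inequality for $V$}

\begin{lemma}\label{lemma:maximal}
For all $t,a>0$ we have
$\P\big(\sup_{s\leq t}V(X_s)\geq a\big)\leq\lambda\sigma^2t/a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:drift},
\[
\E\big(V(Y_{i+1})\mid Y_0,\ldots,Y_i\big)
=V(Y_i)+\frac{\omega(V)(Y_i)}{2\lambda}\leq V(Y_i)+\frac{\sigma^2}{2}.
\]
For each integer $q\geq0$, the process $V(Y_i)+(q-i)\sigma^2/2$,
$0\leq i\leq q$, is therefore a nonnegative supermartingale, and it starts from
$q\sigma^2/2$. By~(F1), $\P(\max_{i\leq q}V(Y_i)\geq a)\leq q\sigma^2/(2a)$. Now
condition on $N_t$, which is independent of $Y$ and has mean $2\lambda t$.
\end{proof}

\subsection{Second step: state-space collapse}

Let $K_t$ be the maximum of $m$ and of the displacements drawn up to time $t$.
In the setting of~\cite{LRS} we simply have $K_t\leq1$.

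\begin{lemma}\label{lemma:interpolation}
For all $s\leq t$ we have $D(X_s)^3\leq3K_tV(X_s)$.
\end{lemma}

\begin{proof}
Up to time $t$, all gaps $x_k-x_{k-1}$ of the book are at most $K_t$. Indeed, a
removal deletes a gap, an insertion at or below the price creates no larger gap,
and an insertion above the price creates a gap equal to its displacement.

Let $e_k=x_k-mk$ for the book $X_s$. Then $e_0=0$, and
$\lvert e_k-e_{k-1}\rvert\leq K_t$ because $x_k-x_{k-1}$ and $m$ both lie in
$[0,K_t]$. Since
$\lvert a^3-b^3\rvert\leq\frac32\lvert a-b\rvert(a^2+b^2)$ for all real $a,b$,
we get for every $k\leq M(X_s)$
\[
\lvert e_k\rvert^3\leq\sum_{i=1}^k\lvert e_i^3-e_{i-1}^3\rvert
\leq\frac{3K_t}{2}\sum_{i=1}^k(e_i^2+e_{i-1}^2)\leq3K_tV(X_s).\qedhere
\]
\end{proof}

Let $\kappa\geq m$. The expected number of displacements larger than $\kappa$
drawn by time $t$ is $\lambda t\,\P(J>\kappa)$, and this bounds
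$\P(K_t>\kappa)$. Lemmas~\ref{lemma:maximal} and~\ref{lemma:interpolation} thus
give, for every $r>0$,
\begin{equation}\label{eq:quantitative}
\P\Big(\sup_{s\leq t}D(X_s)\geq r\Big)
\leq\lambda t\,\P(J>\kappa)+\frac{3\lambda\sigma^2\kappa t}{r^3}.
\end{equation}
Fix $T,\varepsilon,\gamma>0$, and for large $n$ take $t=n^2T$,
$r=\varepsilon n$ and $\kappa=\gamma n$. The first term on the right tends to
$0$ because $\E(J^2)<\infty$. The second equals
$3\lambda\sigma^2T\gamma/\varepsilon^3$. Since $\gamma$ is arbitrary, we
conclude that, for every $T$,
\begin{equation}\label{eq:collapse}
\frac1n\sup_{t\leq T}D(X_{n^2t})\longrightarrow0\quad\text{in probability.}
\end{equation}

\subsection{Last step}\label{sub:last}

Let $\nu$ be a book with orders $x_1\leq\cdots\leq x_M$, and let $\phi$ be
$1$-Lipschitz. By~\eqref{eq:Lambda},
\[
\bigg\lvert\int\phi\,\dd\vartheta_n(\nu)-\int\phi\,\dd\Lambda(M/n)\bigg\rvert
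\leq\sum_{k=1}^M\int_{(k-1)/n}^{k/n}
\big\lvert\phi(x_k/n)-\phi(mu)\big\rvert\,\dd u
\leq\frac Mn\cdot\frac{D(\nu)+m}{n}.
\]
Also $\lvert\pi(\nu)-mM\rvert\leq D(\nu)$. Writing $M^n_t=M(X^n_t)$, we
therefore have
\[
\rho\big(X^n_t,\Lambda(M^n_t)\big)\leq M^n_t\,\frac{D(X_{n^2t})+m}{n}
\qquad\text{and}\qquad
\big\lvert\pi(X^n_t)-mM^n_t\big\rvert\leq\frac{D(X_{n^2t})}{n}.
\]
By~\eqref{eq:mass}, the sequence $\sup_{t\leq T}M^n_t$ is tight. So
by~\eqref{eq:collapse} both bounds tend to $0$ in probability, uniformly in
$t\leq T$.

Since $\rho(\Lambda(w),\Lambda(w'))\leq\lvert w-w'\rvert$, the
convergence~\eqref{eq:mass} and the continuous mapping theorem give
\[
\big(\Lambda(M^n),\,M^n,\,mM^n\big)\Rightarrow
\big(\Lambda(\alpha W),\,\alpha W,\,\alpha mW\big).
\]
Now~(F2) proves~\eqref{eq:main} for the metric $\rho$ on $\Mcal$, and hence,
by~(F3), for the vague topology.

Finally, $\Lambda(\alpha W)$ satisfies a and b by~\eqref{eq:Lambda}. Conversely,
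b says that $X^\infty_t=\Lambda(\pi(X^\infty_t)/m)$, so a and b together
determine the law of $X^\infty$. This proves Theorem~\ref{thm:main}.\qed

\section{Discussion}\label{sec:discussion}

The argument is quantitative. If $J\leq1$, as in~\cite{LRS}, we may take
$\kappa=1$ in~\eqref{eq:quantitative}. This gives, for every $n$,
\[
\P\Big(\sup_{t\leq T}\big\lvert\pi(X^n_t)-mM(X^n_t)\big\rvert
\geq\varepsilon\Big)\leq\frac{3\lambda\sigma^2T}{\varepsilon^3n}.
\]
The collapse thus takes place at rate $n^{-1/3}$ at least. We do not claim that
this exponent is optimal.

Unequal rates require little more. Suppose that in the $n$th system limit orders
arrive at rate $\lambda_n^+$ and market orders at rate $\lambda_n^-$, where
$\lambda_n^-\to\lambda$ and $n(\lambda_n^+-\lambda_n^-)\to b\in\R$. Compare it
with the system in which both rates equal $\lambda_n^-$. For the
latter,~\eqref{eq:quantitative} still yields~\eqref{eq:collapse}. On the time
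interval $[0,n^2T]$, the law of the arrivals and displacements of the first
system has a density with respect to that of the second. This density is the
likelihood ratio of two Poisson processes, and its second moment is
\[
\exp\big(n^2T(\lambda_n^+-\lambda_n^-)^2/\lambda_n^-\big),
\]
which is bounded in $n$. By the Cauchy--Schwarz inequality,~\eqref{eq:collapse}
holds for the first system as well. Donsker's theorem now gives
$R_{n^2\cdot}/n\Rightarrow(\alpha B_t+bt,\,t\geq0)$, and Section~\ref{sub:last}
is unchanged. Hence~\eqref{eq:main} holds with $\alpha W$ replaced by the
reflection at $0$ of $(\alpha B_t+bt,\,t\geq0)$.

Lastly, the proof of~\eqref{eq:main} remains valid when $m=0$. The limit is then
$\alpha W\delta_0$, so that the spatial scale $n$ is too coarse. Finding a
nondegenerate limit in this case, which is left open in~\cite{LRS}, is not
addressed here.

\appendix

\section{Results on the local times at $0$}\label{appendix}

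Nothing in this appendix is needed for Theorem~\ref{thm:main}. Let
\[
\ell^M_t=\int_0^t\indicator{X_u=\zero}\,\dd u
\qquad\text{and}\qquad
\ell^\pi_t=\int_0^t\indicator{\pi(X_u)=0}\,\dd u,
\]
and set $L^{n,M}_t=\ell^M_{n^2t}/n$ and $L^{n,\pi}_t=\ell^\pi_{n^2t}/n$. We
normalize local times as in~\cite{LRS}, by
$\Lcal(f)_t=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}
\int_0^t\indicator{f(u)\leq\varepsilon}\,\dd u$.
By L\'evy's theorem, $\Lcal(\beta W)=2L/\beta$ for every $\beta>0$.

Let $S$ be a random walk started from $0$ with steps distributed as $J$, and let
\[ p=\P(S_k>0\text{ for all }k\geq1). \]
Since $S_k\to+\infty$, the walk almost surely visits its overall minimum for a
last time, and this forces $p>0$.

\begin{lemma}\label{lemma:local-times}
Jointly with~\eqref{eq:main}, we have
$(L^{n,M},L^{n,\pi})\Rightarrow(\Lcal(\alpha W),\Lcal(\alpha pW))$. If $J$ is
integer-valued and $J\leq1$, then $p=m$.
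\end{lemma}

\begin{proof}
Call a process $A$ \emph{negligible} if
$\sup_{t\leq T}\lvert A_{n^2t}\rvert/n\to0$ in probability for every $T$. By
Doob's inequality, a square-integrable martingale $A$ with $A_0=0$ is negligible
as soon as $\E\langle A\rangle_{n^2T}=o(n^2)$ for every $T$.

The counting process $I$ has compensator $\lambda\ell^M$. So $I-\lambda\ell^M$
is a martingale, and $\E\langle I-\lambda\ell^M\rangle_t=\E(I_t)$, which is at
most $2(2\lambda t)^{1/2}$ by Doob's inequality for $R$. This martingale is
therefore negligible, and~\eqref{eq:mass} gives
$L^{n,M}\Rightarrow\alpha L/\lambda=\Lcal(\alpha W)$, jointly
with~\eqref{eq:main}. For the first assertion, it remains to show that
$\ell^M-p\ell^\pi$ is negligible.

For $x\geq0$ let $h(x)=\P(x+S_k\leq0\text{ for some }k\geq0)$. This function is
nonincreasing, with $h(0)=1$ and $h(x)\to0$ as $x\to\infty$. Conditioning on the
first step of $S$ gives
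\[ \E\big[h((x+J)^+)\big]=h(x)-p\indicator{x=0}. \]
Hence $H(\nu)=\int h\,\dd\nu$ satisfies
$\omega(H)(\nu)=\lambda\indicator{\nu=\zero}-\lambda p\indicator{\pi(\nu)=0}$.
The jumps of $H\circ X$ have size at most $1$ and occur at rate at most
$2\lambda$, so
\[ U=H\circ X-\lambda(\ell^M-p\ell^\pi) \]
is a square-integrable martingale. We check that $U$ and $H\circ X$ are both
negligible.

Using $h^2\leq h$ and $\E[h((x+J)^+)]\leq h(x)$, we obtain
\[
\frac{1}{n^2}\,\E\langle U\rangle_{n^2T}
\leq2\lambda\int_0^T\E\big[h(n\pi(X^n_u))\big]\,\dd u .
\]
For $u>0$ we have $\pi(X^n_u)\Rightarrow\alpha mW_u$, and this limit is almost
surely positive. The integral thus tends to $0$ by bounded convergence, and $U$
is negligible. Next, fix $\gamma>0$. In a book $\nu$, the inequality
$x_k\leq\gamma n$ implies $mk\leq\gamma n+D(\nu)$. Splitting the orders at
$\gamma n$ therefore gives
\[
\frac{H(X_{n^2t})}{n}\leq\frac{\gamma}{m}+\frac{D(X_{n^2t})}{mn}
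+h(\gamma n)M(X^n_t).
\]
Let $n\to\infty$ and then $\gamma\to0$. By~\eqref{eq:mass}
and~\eqref{eq:collapse}, $H\circ X$ is negligible.

Suppose finally that $J$ is integer-valued with $J\leq1$. The identity $p=m$ is
classical, and we recall its proof. The running maximum
$\overline S_k=\max_{0\leq j\leq k}S_j$ increases by unit steps, so reversing
the first $k$ steps of the walk gives
\[
\P(S_1>0,\ldots,S_k>0)=\P(S_k>\overline S_{k-1})
=\E(\overline S_k-\overline S_{k-1}).
\]
The left-hand side tends to $p$, so averaging over $k\leq q$ gives
$p=\lim_q\E(\overline S_q)/q$. This limit is $m$, by the strong law of large
numbers and the bound $0\leq\overline S_q/q\leq1$.
\end{proof}

\end{document}
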